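\documentclass[11pt]{article}
\usepackage[scale=.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\oF}{\overline{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dcon}{\Longrightarrow}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the minimal position of branching random walk\\ in space-time random environment: the critical case}
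\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article concerns the minimal position $M_n$ of a branching random walk with non-negative integer steps in an i.i.d.\ space-time random environment. We treat the critical case, in which the particles that never move form a critical branching process in random environment. Under logarithmic moment conditions we prove that, given survival,
\[
\frac{M_n}{\log n}\longrightarrow\gamma_*\quad\text{a.s.},
\qquad
\frac{M_n-\gamma_*\log n}{\sqrt{\log n}}\dcon\ND(0,v_*),
\]
where $\gamma_*$ and $v_*$ are positive constants which do not depend on the law of the environment. In a constant environment $M_n$ grows only like $\log\log n$ (Bramson (1978)). The law of large numbers is proved in every dimension, and it gives a universal logarithmic correction for the maximal displacement of the nearest neighbour model on $\Z^d$ when its fastest particles are critical. The proofs go through a Brownian last passage problem with a positivity constraint.
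\end{abstract}

\section{Introduction}\label{sec1}

The position $M_n$ of the leftmost particle in generation $n$ is among the most studied quantities of a supercritical branching random walk. Its linear speed was found by Hammersley \cite{Hammersley}, Kingman \cite{Kingman} and Biggins \cite{Biggins}, and in the so-called boundary case A\"{\i}d\'ekon \cite{Aidekon} proved that the centered minimum converges in law.

New behavior appears when the steps are non-negative integers. The particles which never move then form a Galton--Watson process. If it is supercritical, $M_n$ stays bounded, and if it is subcritical, $M_n$ grows linearly. The critical case was solved by Bramson \cite{Bramson}; see also Dekking and Host \cite{DH}. Under a moment assumption, and if steps of size one are possible,
\begin{equation}\label{bramson}
\lim_{n\to\infty}\frac{M_n}{\log\log n}=\frac1{\log 2}\quad\text{a.s.\ on survival.}
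\end{equation}

Several kinds of random environment have been considered. For an environment which depends on time, the speed of the extremal particle is given by Huang and Liu \cite{HL}, and the second order term by Mallein and Mi\l o\'s \cite{MM}. For non-negative steps and an environment which depends on the location, Hong, Hou and Zhang \cite{HHZ} identified the limit of $M_n/n$. The model with offspring laws i.i.d.\ in both time and space goes back to Birkner, Geiger and Kersting \cite{BGK}; its spread, growth and survival are studied in \cite{Yoshida,CY,GM}. For this environment, Nakashima \cite{Nakashima} considered the leftmost particle of the walk on $\N_0=\{0,1,\dots\}$ and divided its behavior into three cases, connected with the criticality of a branching process in random environment. To our knowledge, no counterpart of the limit \eqref{bramson} has been obtained in the critical case.

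We solve this problem here. We show that $M_n/\log n$ converges almost surely to a universal constant (Theorem \ref{LLN}), and that the fluctuations are Gaussian with a universal variance (Theorem \ref{CLT}).

\medskip

We now define the model, in any dimension $d\ge1$. Let $D\subset\Z^d$ be finite and non-empty, and let $\ell:\R^d\to\R$ be a linear function which is strictly positive on $D$. Let $\Lambda$ be the set of all finite sums of elements of $D$, including the empty sum $0$. The main example is
\begin{equation}\label{line}
d=1,\qquad D=\{1\},\qquad \ell(x)=x,\qquad \Lambda=\N_0.
\end{equation}
Let $F$ be a random probability law on the set of finite counting measures $\nu$ on $\Lambda$. Write
\[
\oF(z):=\int\nu(\{z\})\,F(\mathrm d\nu),\qquad q:=\int\nu(\Lambda)^2\,F(\mathrm d\nu).
\]
The environment $\xi=(F_{n,x})_{n\ge0,\,x\in\Z^d}$ consists of i.i.d.\ copies of $F$, with corresponding quantities $\oF_{n,x}(z)$ and $q_{n,x}$. Given $\xi$, the system evolves as follows.
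\begin{itemize}
\item Generation $0$ is a single particle at the origin.
\item Each particle of generation $n$ at a site $x$ independently draws $\nu$ from $F_{n,x}$, and is replaced by $\nu(\{z\})$ children at $x+z$, for every $z\in\Lambda$.
\end{itemize}
We write $P_\xi$ for the quenched law and $\P$ for the annealed law. Let $Z_n(x)$ be the number of particles of generation $n$ at $x$, and set
\[
M_n:=\min\{\ell(x):Z_n(x)>0\},\qquad \Sv:=\{Z_n\not\equiv0\text{ for all }n\},
\]
with $\min\emptyset=\infty$. The sequence $M_n$ is non-decreasing.

\begin{assumption}\label{A1}
(1) $\E[\log\oF(0)]=0$ and $\sigma^2:=\E[(\log\oF(0))^2]>0$.

(2) For some $p>2$, we have $\E[(\log^+q)^p]<\infty$ and $\E[|\log\oF(z)|^p]<\infty$ for all $z\in D\cup\{0\}$.
\end{assumption}

\begin{remark}
Part (1) says that $Z_n(0)$ is a critical branching process in a non-degenerate random environment. Branching and motion may be dependent, particles may die childless, and there is no condition on the tail of the steps.
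\end{remark}

Our first result is the law of large numbers.

\begin{theorem}\label{LLN}
There is a constant $\gamma=\gamma(D,\ell)$, with $0<\gamma\le\frac12\min_D\ell$, such that for every law of $F$ satisfying Assumption \ref{A1} we have $\P(\Sv)>0$ and
\[
\lim_{n\to\infty}\frac{M_n}{\log n}=\gamma\quad\text{a.s.\ on }\Sv.
\]
\end{theorem}

On $\N_0$ we also obtain the fluctuations. They are produced by the environment and not by the branching.

\begin{theorem}\label{CLT}
Consider the case \eqref{line}, and let $\gamma_*$ be the constant of Theorem \ref{LLN}. There is a constant $v_*\in(0,\infty)$ such that for every law of $F$ satisfying Assumption \ref{A1},
\begin{equation}\label{clt}
\mathcal L\left(\frac{M_n-\gamma_*\log n}{\sqrt{\log n}}\,\Big|\,\Sv\right)\dcon\ND(0,v_*),\quad\text{as }n\to\infty.
\end{equation}
Moreover, there are functions $b_n(\xi)$ of the environment such that $(M_n-b_n(\xi))/\sqrt{\log n}\to0$ in probability under $\P(\,\cdot\,|\Sv)$.
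\end{theorem}

These theorems apply to the nearest neighbour model of \cite{BGK,Yoshida,CY,GM}. There the particles perform simple random walks on $\Z^d$ and branch according to space-time i.i.d.\ offspring laws. Denote by $\mathfrak m$ and $\mathfrak q$ the first two moments of one such law.

\begin{corollary}\label{cor}
In the nearest neighbour model, suppose that $\mathfrak m$ is not constant, that $\E[\log\mathfrak m]=\log(2d)$, and that $\log\mathfrak m$ and $\log^+\mathfrak q$ are in $L^p$ for some $p>2$. Almost surely on survival, the largest first coordinate of a particle in generation $n$ is
\[
n-\gamma_d\log n+o(\log n),
\]
where $\gamma_d>0$ depends only on $d$, and $\gamma_1=2\gamma_*$.
\end{corollary}

We identify $\gamma$ and $v_*$ through a Brownian optimization problem, but we have no closed formula for them. We expect the last part of Theorem \ref{CLT} to hold in a stronger form.

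\begin{conjecture}
The functions $b_n$ can be chosen so that $M_n-b_n(\xi)$ is tight under $\P(\,\cdot\,|\Sv)$.
\end{conjecture}

The difference between \eqref{bramson} and Theorem \ref{LLN} can be explained as follows. In a constant environment, a critical family which lives for a time $t$ sends about $t^2$ particles to the next site, and their descendants stay there for a time of order $t^2$. Each step squares the lifetime. In a random environment, the logarithm of a critical population follows the associated random walk (Kozlov \cite{Kozlov}, Afanasyev et al.\ \cite{AGKV}). A family which lives for a time $t$ reaches a size $\exp(c\sqrt t)$, but the environment at the next site destroys even this many particles in a further time of order $t$. Each step now only multiplies the lifetime by a random factor. Whether a centered random walk stays positive is insensitive to its variance, and this is why $\sigma$ does not appear in the limits.

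\medskip

Section \ref{sec2} is devoted to the Brownian problem. We prove a law of large numbers in Section \ref{sec22} and a central limit theorem in Section \ref{sec23}, and in Section \ref{sec24} we show that they persist when the barrier is moved by a small power of time. In Section \ref{sec3} we couple the environment with Brownian motions and bound $M_n$ from both sides. Theorem \ref{LLN} and Corollary \ref{cor} are proved in Section \ref{sec41}, and Theorem \ref{CLT} in Section \ref{sec42}.

\section{Brownian last passage with a positivity constraint}\label{sec2}

In Brownian last passage percolation a path runs through a sequence of independent Brownian motions and collects their increments. Baryshnikov \cite{Bar} and Gravner, Tracy and Widom \cite{GTW} showed that the largest total collected from $j$ motions in unit time has the law of the top eigenvalue of a $j\times j$ GUE matrix, normalized so that this eigenvalue has mean $(2+o(1))\sqrt j$. Our question is different: how many motions does a path need in order to keep its running total above a barrier? Another scale invariant jump count, built from coalescing Brownian motions, is studied by Vet\H o and Vir\'ag \cite{VV}.

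From now on we multiply $\ell$ by a constant so that $\min_D\ell=1$, and we fix $z_*\in D$ with $\ell(z_*)=1$. Then
\begin{equation}\label{volume}
\#\{x\in\Lambda:\ell(x)\le r\}\le C(1+r)^d.
\end{equation}
The letter $C$ denotes constants which may change from line to line, and $\preceq$ is the stochastic order.

\subsection{Model and basic estimates}\label{sec21}

Let $(W_x)_{x\in\Z^d}$ be independent standard Brownian motions, and let $\F_m$ be the $\sigma$-field they generate up to time $4^m$.

A \emph{path} $\pi$ on $[s,t]$ from $x_0$ to $x_k$ consists of sites $x_0,\dots,x_k$ with $x_i-x_{i-1}\in D$, and of times $s=t_0\le t_1\le\dots\le t_k\le t_{k+1}=t$. Its $i$-th jump takes place at time $t_i$, and several jumps may occur at once. We write $\pi(u)$ for the site reached after all jumps at times $\le u$. The \emph{cost} of $\pi$ is $\ell(x_k-x_0)$, which is at least $k$. Its \emph{gain} is
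\[
W_\pi(u):=\sum_{i=0}^k\big(W_{x_i}(t_{i+1}\wedge u)-W_{x_i}(t_i\wedge u)\big),\qquad u\in[s,t].
\]
We call $\pi$ \emph{$a$-admissible} if its \emph{wealth} $a+W_\pi(u)$ is non-negative for all $u\in[s,t]$.

For integers $0\le i\le j$ and $x\in\Z^d$, we define two least costs among the paths on $[4^i,4^j]$ from $x$:
\begin{itemize}
\item $N^a_{i,j}(x)$ is the least cost of an $a2^i$-admissible path, and $N_{i,j}(x):=N^1_{i,j}(x)$;
\item for $i<j$, $R_{i,j}(x)$ is the least cost of a $2^i$-admissible path with final wealth at least $2^{j+1}$.
\end{itemize}
Put $N_m:=N_{0,m}(0)$, $R_m:=R_{0,m}(0)$ and $R_0:=0$. Then $N_m$ is non-decreasing and $N_m\le R_m$. For a given sequence of sites, the jump times which meet the constraints form a compact set, so optimal paths can be chosen measurably.

The variables indexed by $(i,j)$ are $\F_j$-measurable and independent of $\F_i$, also when $x$ is random and $\F_i$-measurable. By Brownian scaling, $(N_{i,j}(x),R_{i,j}(x))$ has the law of $(N_{j-i},R_{j-i})$. Since $(4^n-1)4^{-\kappa}\ge4^{n-\kappa}-1$, scaling also gives
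\begin{equation}\label{capital}
N_{(j-i-\kappa)^+}\preceq N^{2^\kappa}_{i,j}(x)\preceq N_{j-i},\qquad \kappa\in\N_0.
\end{equation}
If $x$ is the endpoint of the optimal path for $R_m$, concatenation yields
\begin{equation}\label{subadd}
R_{m+n}\le R_m+R_{m,m+n}(x),\qquad N_{m+n}\le R_m+N_{m,m+n}(x).
\end{equation}
A path may jump to $jz_*$ at time $1$ and stay there, so $R_1$ is dominated by a geometric variable. Hence $\|R_m\|_r\le m\|R_1\|_r<\infty$ for all $r\ge1$, and by subadditivity the limit
\[
\mu:=\lim_{m\to\infty}\frac{\E R_m}{m}
\]
exists. It depends only on $D$ and $\ell$.

\begin{lemma}\label{switch}
Suppose that there is a $1$-admissible path on $[1,t]$ from $0$ to $x$, and let $y\in x+\Lambda$. Then there is a $1$-admissible path on $[1,t]$ from $0$ to $y$ whose final wealth is at least $W_y(t)-W_y(s)$ for every $s\in[1,t]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{switch}]
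Let $V\ge0$ be the wealth of the given path. Follow this path until a time at which $V-W_y$ attains its maximum over $[1,t]$, then jump to $y$ and stay there. At any later time $u$ the wealth is $W_y(u)+\max(V-W_y)\ge V(u)\ge0$. At time $t$ it is at least $W_y(t)+V(s)-W_y(s)$.
\end{proof}

For $m\ge1$, call a site $y$ \emph{$m$-good} if $W_y(4^m)-W_y(4^{m-1})\ge2^{m+1}$. These events are independent of each other and of $\F_{m-1}$, and each fails with a probability $\theta<1$ which does not depend on $m$. If $x$ is the endpoint of the optimal path for $N_m$, Lemma \ref{switch} shows that for $j\ge0$,
\begin{equation}\label{good}
x+jz_*\text{ is $m$-good}\quad\Longrightarrow\quad R_m\le N_m+j.
\end{equation}

\begin{lemma}\label{crude}
Almost surely, for all large $m$, every path $\pi$ on $[1,4^m]$ from $0$ of cost at most $m^4$ satisfies $\max_uW_\pi(u)\le m^62^m$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{crude}]
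By \eqref{volume}, outside an event of probability $Cm^{4d}e^{-m^2/2}$ we have $|W_x(u)|\le m2^m$ for all $u\le4^m$ and all $x\in\Lambda$ with $\ell(x)\le m^4$. The gain is then at most $2(m^4+1)m2^m$. Apply the Borel--Cantelli lemma.
\end{proof}

\subsection{The law of large numbers}\label{sec22}

\begin{theorem}\label{BLLN}
We have $0<\mu\le\log2$, and for every $\varepsilon>0$,
\begin{equation}\label{KH}
\sum_{k\ge0}\Big(\P\big(|R_{2^k}-\mu2^k|>\varepsilon2^k\big)+\P\big(|N_{2^k}-\mu2^k|>\varepsilon2^k\big)\Big)<\infty.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{BLLN}]
\emph{Step 1: summability.} For $R$ we use the second moment argument of Kesten and Hammersley (see \cite{Hammersley}). By \eqref{subadd}, $\E R_{2m}^2\le4\E R_m^2-2\Var R_m$. Dividing by $4m^2$ and summing over $m=2^k$ gives
\[
\sum_k4^{-k}\Var R_{2^k}\le2\E R_1^2,
\]
and Chebyshev's inequality handles the first half of \eqref{KH}. For the second half, \eqref{good} and a union bound over the endpoint $x$ give
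\[
\P\big(R_m\le(\mu+1)m,\ R_m-N_m>\varepsilon m\big)\le Cm^d\theta^{\varepsilon m}.
\]

\emph{Step 2: $\mu>0$.} Consider paths on $[1,4^m]$ from $0$; jumps at the final time may be discarded. The \emph{skeleton} of a path is its sequence of sites, together with the numbers $k_i$ of its jumps in the intervals $[4^i,4^{i+1})$, $0\le i<m$. Fix a skeleton. If $k_i=0$, let $2^ig_i$ be the increment over $[4^i,4^{i+1}]$ of the motion at the occupied site, so that $g_i$ has law $\ND(0,3)$. If $k_i\ge1$, let $2^ig_i$ be the sum of the oscillations over this interval of the $k_i+1$ motions used in it, so that $\E g_i\le C(k_i+1)$. The $g_i$ are independent.

Put $V_0=1$ and $V_{i+1}=(V_i+g_i)/2$. If a $1$-admissible path has this skeleton, its wealth at time $4^i$ is at most $2^iV_i$, and so $V_0,\dots,V_m\ge0$. Let $\varphi(w):=(1+w)\mathbf 1_{\{w\ge0\}}$. For $w\ge0$ and $k_i=0$,
\[
\E\varphi\Big(\frac{w+g_i}2\Big)\le\P(g_i\ge-w)+\frac{w+\E g_i^+}2\le\frac12+\frac w{\sqrt{6\pi}}+\frac w2+\sqrt{\frac3{8\pi}}\le0.85\,\varphi(w).
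\]
For $k_i\ge1$ the same expectation is at most $C^{k_i}\varphi(w)$. Set $\rho_0=0.85$ and $\rho_k=C^k$ for $k\ge1$. Successive conditioning gives
\[
\P(V_0,\dots,V_m\ge0)\le2\prod_{i<m}\rho_{k_i}.
\]
There are $|D|^{\sum k_i}$ skeletons with given $(k_i)$. Choose $s\in(0,1)$ with $\sum_k\rho_k(s|D|)^k\le0.9$. Summing over the skeletons with $\sum k_i\le\varepsilon m$, we obtain
\[
\P(N_m\le\varepsilon m)\le2s^{-\varepsilon m}(0.9)^m.
\]
This tends to $0$ if $\varepsilon$ is small, and hence $\mu>0$.

\emph{Step 3: $\mu\le\log2$.} Start at time $1$ with wealth $1$ and visit $0,z_*,2z_*,\dots$ by the following rule. At each site, look at the wealth that staying there would produce until it first hits $0$, and leave at the time when it is maximal. The arrival time at a site depends only on the motions at the earlier sites. So the ratios of the wealths at successive departures are i.i.d., and by the gambler's ruin formula each exceeds $r\ge1$ with probability $1/r$. Their logarithms have mean $1$, and the wealth at the $j$-th jump is $\exp(j+o(j))$ a.s. By Lemma \ref{crude}, for large $m$ the jump number $\lceil(1+\varepsilon)m\log2\rceil$ happens after time $4^m$. Thus $\limsup N_m/m\le\log2$ a.s., and \eqref{KH} completes the proof.
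\end{proof}

\subsection{The central limit theorem}\label{sec23}

In this subsection we assume \eqref{line}, so the cost of a path from $0$ is its endpoint. Let $d_2$ be the quadratic Wasserstein distance between laws on $\R$; we also apply it to random variables.

\begin{theorem}\label{BCLT}
There is $v\in(0,\infty)$ such that $(N_m-\mu m)/\sqrt m\dcon\ND(0,v)$. The same limit holds if $N_m$ is replaced by a sum of $O(\log m)$ independent variables, the $i$-th distributed as $N_{l_i}$ or as $R_{l_i}$, where $\sum_il_i=m+o(\sqrt m)$.
\end{theorem}

The main point is that $N_m$ is additive in law up to a bounded error. To see this we must control the wealth available at time $4^m$ at all the sites beyond $N_m$.

Let $L_j$ be the largest gain at time $4$ of a path on $[1,4]$ from $0$ to $j$. By the result of \cite{Bar,GTW} recalled above, $\E L_j\sim2\sqrt{3j}$. As $L_j$ is a supremum of centered Gaussian variables of variance $3$, Gaussian concentration gives $\P(|L_j-\E L_j|>r)\le2e^{-r^2/6}$. Therefore
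\begin{equation}\label{zeta}
\zeta:=\sup_{j\ge0}\frac{L_j^+}{\sqrt{1+j}}\in L^2,\qquad \frac{L_j}{\sqrt j}\to2\sqrt3\quad\text{a.s.}
\end{equation}
A maximizing path $\pi$ for $L_j$ satisfies $W_\pi(u)\ge W_0(u)-W_0(1)$ for all $u$, since otherwise it would be better to stay at $0$ until time $u$. Suppose that $W_0-W_0(1)>-1$ on $[1,4]$, which has positive probability. Then all the maximizing paths are $1$-admissible, and $\inf_j(1+L_j)/\sqrt{1+j}>0$ a.s.\ by \eqref{zeta}. So we can fix $c\in(0,1)$ such that the event
\begin{equation}\label{eventE}
E:=\left\{\begin{array}{c}\text{for every $j\ge0$, some $1$-admissible path on $[1,4]$ from $0$ to $j$}\\ \text{has final wealth at least $c\sqrt{1+j}$}\end{array}\right\}
\end{equation}
has positive probability.

For $k\ge N_m$, let $X_m(k)$ be the largest final wealth of a $1$-admissible path on $[1,4^m]$ from $0$ to $k$. Define the $\F_m$-measurable variables
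\[
J_m:=R_m-N_m,\qquad \Theta_m:=1\vee\sup_{j\ge0}\frac{X_m(N_m+j)}{2^m\sqrt{1+j}},\qquad \Delta_m:=1+J_m+\log\Theta_m.
\]

\begin{lemma}\label{uniform}
$\sup_m\E\Delta_m^2<\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{uniform}]
By \eqref{subadd}, $N_m\le N_{m+1}\le R_m+G$, where $G:=N_{m,m+1}(R_m)$ has the law of $N_1$. Let $j\ge1$, and suppose that $J_{m+1}\ge j$ and $G<j$. By \eqref{good}, one of the $J_m+j$ sites $N_m,\dots,R_m+j-1$ starts a run of $j$ sites which are not $(m+1)$-good. Conditioning on $\F_m$, we get
\begin{equation}\label{Jrec}
\P(J_{m+1}\ge j)\le\P(N_1\ge j)+(\E J_m+j)\theta^j.
\end{equation}
Choose $j_0$ with $\sum_{j>j_0}\theta^j\le1/2$. Bounding the first $j_0$ probabilities by $1$ and the others by \eqref{Jrec} gives $\E J_{m+1}\le C+\frac12\E J_m$. Hence $\E J_m$ is bounded. Now \eqref{Jrec} shows that the $J_m$ have uniformly exponential tails. In addition, $\E[N_{m+1}-N_m]\le\E J_m+\E N_1\le C$.

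Let $\zeta_i$ be the copy of $\zeta$ built from the motions $2^{-i}W_{N_i+k}(4^i\,\cdot)$, $k\ge0$. A $1$-admissible path on $[1,4^m]$ from $0$ to $N_m+j$ stays in $[N_i,N_m+j]$ during $[4^i,4^{i+1}]$. Its gain over this interval is thus at most $2^i\zeta_i\sqrt{1+j+N_m-N_i}$. Consequently
\[
\Theta_m\le1+\sum_{i<m}2^{i-m}\zeta_i\sqrt{1+N_m-N_i}.
\]
By the Cauchy--Schwarz inequality, $\E\Theta_m\le1+C\sum_{i<m}2^{i-m}\sqrt{m-i}\le C$. This bounds $\E(\log\Theta_m)^2$.
\end{proof}

\begin{lemma}\label{restart}
For all $m,n\ge0$, almost surely,
\[
d_2\big(\mathcal L(N_{m+n}-N_m\,|\,\F_m),\ \mathcal L(N_n)\big)\le C\Delta_m.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{restart}]
Let $Q$ be the quantile function of the conditional law, and $Q_n$ that of $N_n$. The distance in question is the norm of $Q-Q_n$ in $L^2(0,1)$. By \eqref{subadd},
\begin{equation}\label{Qup}
Q\le Q_n+J_m.
\end{equation}

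For $\lambda\ge1$, consider the paths of duration $4^n-1$ which start from some site $j\ge0$ and are $\lambda\sqrt{1+j}$-admissible. Let $\widetilde N^\lambda$ be the least endpoint of such a path, and $\widetilde Q^\lambda$ its quantile function. At time $4^m$ the optimal path for $N_{m+n}$ is at some site $N_m+j$ with $j\ge0$, and its wealth is at most $2^m\Theta_m\sqrt{1+j}$. By scaling,
\begin{equation}\label{Qlow}
Q\ge\widetilde Q^{\,\Theta_m}.
\end{equation}

We now compare $\widetilde N^\lambda$ with $N_n$ for a fixed $\lambda$. Let $E_i$ be the event \eqref{eventE} for the motions $2^{-i}W_{R_i+k}(4^i\,\cdot)$, $k\ge0$. It belongs to $\F_{i+1}$, is independent of $\F_i$, and has probability $\P(E)>0$. Let $I$ be the first integer $i\ge\log_2(\lambda/c)$ such that $E_i$ occurs. Then
\[
\|R_I\|_2\le\sum_i\|R_i\|_4\,\P(I=i)^{1/4}\le C(1+\log\lambda).
\]
For every $j\ge0$, some $1$-admissible path from $0$ is at $R_I+j$ at time $4^{I+1}$ with wealth at least $\lambda\sqrt{1+j}$. Realize $\widetilde N^\lambda$ with the increments of the motions $W_{R_I+k}$, $k\ge0$, after this stopping time. Concatenation gives a $1$-admissible path which lasts beyond time $4^n$ and ends at $R_I+\widetilde N^\lambda$. So $N_n\le\widetilde N^\lambda+R_I$ in this coupling. The quantile coupling minimizes the expectation of every convex function of the difference, and therefore
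\[
\big\|(Q_n-\widetilde Q^\lambda)^+\big\|_{L^2(0,1)}\le\|R_I\|_2\le C(1+\log\lambda).
\]
Take $\lambda=\Theta_m$ and combine this with \eqref{Qup} and \eqref{Qlow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BCLT}]
Apply the quantile coupling of Lemma \ref{restart} conditionally on $\F_m$, and then Lemma \ref{uniform}. We obtain a constant $C_0$ such that
\begin{equation}\label{add}
d_2(N_{m+n},\,N_m+N_n')\le C_0,\qquad m,n\ge0,
\end{equation}
where $N_n'$ is a copy of $N_n$ independent of $N_m$. Thus $\E N_m+C_0$ is subadditive and $\E N_m-C_0$ is superadditive. As $\E J_m$ is bounded, $\E N_m/m\to\mu$, and it follows that
\begin{equation}\label{mean}
|\E N_m-\mu m|\le C_0.
\end{equation}

\emph{Convergence.} We use a standard doubling argument. Put $\overline N_m:=N_m-\E N_m$. Centering does not increase $d_2$, so \eqref{add} also holds for $\overline N$. Let $w_k$ be the supremum over $L$ of the distance between $\overline N_{kL}$ and a sum of $k$ independent copies of $\overline N_L$. Independent centered errors are orthogonal, so
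\[
w_1=0,\qquad w_{k+k'}\le C_0+(w_k^2+w_{k'}^2)^{1/2}.
\]
The numbers $u_j:=\max_{k\le2^j}w_k$ thus satisfy $u_{j+1}\le C_0+\sqrt2\,u_j$, and hence $w_k\le C\sqrt k$. Fix $L$, put $v_L:=\Var(N_L)/L$, and write $m=kL+r$ with $0\le r<L$. By \eqref{add} and the central limit theorem for i.i.d.\ variables, which holds in $d_2$,
\[
\limsup_{m\to\infty}d_2\big(\overline N_m/\sqrt m,\ \ND(0,v_L)\big)\le C/\sqrt L.
\]
By the triangle inequality $\sqrt{v_L}$ is a Cauchy sequence. Call its limit $\sqrt v$. Then $\overline N_m/\sqrt m\to\ND(0,v)$ in $d_2$, and by \eqref{mean} we may center at $\mu m$.

\emph{Positivity of $v$.} Fix $m$, and let $U_i:=\E[N_m|\F_i]$ for $i\le m$. By \eqref{subadd} and \eqref{mean},
\[
U_i\le R_i+\mu(m-i)+C_0.
\]
By Lemmas \ref{uniform} and \ref{restart} and by \eqref{mean}, there is a constant $C_1$ such that the $\F_i$-measurable event $\{U_i\ge R_i+\mu(m-i)-C_1\}$ has probability at least $1/2$. Choose an integer $L$ with $\mu L\ge C_0+C_1+1$, and let $i+L\le m$. The event $\{R_{i,i+L}(R_i)=0\}$ is independent of $\F_i$, has probability $\P(R_L=0)>0$, and implies $R_{i+L}\le R_i$. When both events occur, $U_{i+L}-U_i\le-1$. Martingale increments are orthogonal, so
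\[
\Var N_m\ge\tfrac12\fl{m/L}\,\P(R_L=0).
\]
Hence $v>0$.

Finally, by \eqref{add} and the bound $\|R_l-N_l\|_2\le C$, a sum as in the statement is within $d_2$-distance $O(\log m)$ of $N_{\sum l_i}$. This proves the last assertion.
\end{proof}

\subsection{Moving the barrier}\label{sec24}

We return to general $D$ and $\ell$. Fix $\beta\in(0,1/2)$, and let $h$ be any positive integer with
\[
b:=\frac h{2h+2}>\beta.
\]
Let $m_0=0$, and let $h=m_1<m_2<\cdots$ enumerate the integers $i2^k$ with $h\le i<2h$ and $k\ge0$. Put $n_j:=m_{j+1}-m_j$. The sequence $(n_j)_{j\ge1}$ runs through the powers of two, each repeated $h$ times. For $j\ge1$,
\begin{equation}\label{grid}
\frac{m_j}{2h}\le n_j\le\frac{m_j}h,\qquad\text{and}\qquad u^b\le2^{m_j}\quad\text{for }u\le4^{m_{j+1}}.
\end{equation}

We first raise the barrier. For $m\in\{1,2,\dots,\infty\}$, cut $[1,4^m]$ at the times $4^{m_j}$. Starting from $0$, follow on each piece the optimal path for $R_{m_j,\,m_{j+1}\wedge m}(x)$, where $x$ is the endpoint of the previous piece. Call the resulting path $\pi^m$; for $m=\infty$ it is defined on $[1,\infty)$. For finite $m$, let $T_m$ be its cost.

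\begin{proposition}\label{raise}
(i) For all $m\le\infty$, we have $W_{\pi^m}\ge-1$, and $W_{\pi^m}(u)\ge u^b/2$ for $4^h\le u\le4^m$.

(ii) There is an a.s.\ finite $B$ such that $\ell(\pi^m(u))\le B(1+\log u)^3$ for all $m\le\infty$ and all $u$.

(iii) Almost surely, $\limsup_{u\to\infty}\ell(\pi^\infty(u))/\log_4u\le(1+1/h)\mu$.

(iv) In the case \eqref{line}, $(T_m-\mu m)/\sqrt m\dcon\ND(0,v)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{raise}]
The gain over the piece which ends at time $4^{m_j}$ is at least $2^{m_j+1}-2^{m_{j-1}}\ge\frac32\,2^{m_j}$. During the next piece the path loses at most $2^{m_j}$. Together with \eqref{grid}, this gives (i).

If $4^{m_j}\le u<4^{m_{j+1}}$, then $\ell(\pi^m(u))\le T_{m_{j+1}\wedge m}$ and $m_{j+1}\le h+2\log_4u$. Since $\E T_k\le Ck$, Markov's inequality and the Borel--Cantelli lemma give $\sup_kT_k/k^3<\infty$ a.s., and (ii) follows.

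The variable $T_{m_{j+1}}-T_{m_j}$ has the law of $R_{n_j}$. By \eqref{KH} it is $(\mu+o(1))n_j$ a.s. Hence $T_{m_j}/m_j\to\mu$, and \eqref{grid} gives (iii). Finally, $T_m$ is a sum of $O(\log m)$ independent terms, so (iv) is a case of Theorem \ref{BCLT}.
\end{proof}

We next lower the barrier. Let $N_m^*$ be the least cost of a path $\pi$ on $[1,4^m]$ from $0$ such that
\begin{equation}\label{relaxed}
W_\pi(u)\ge-u^\beta\qquad\text{for }4^{m^{1/3}}\le u\le4^m.
\end{equation}
This definition does not involve $h$.

\begin{proposition}\label{lower}
(i) Almost surely, $\liminf_{m\to\infty}N_m^*/m\ge\mu$.

(ii) In the case \eqref{line} there are variables $Y_m$, depending only on the Brownian increments after time $4^{m^{1/3}}$, such that $(Y_m-\mu m)/\sqrt m\dcon\ND(0,v)$ and, almost surely, $N_m^*\ge Y_m\wedge2\mu m$ for all large $m$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{lower}]
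We only need to consider those $m$ for which $N_m^*\le2\mu m$. Let $\pi$ be an optimal path, and suppose that $m^{1/3}\le m_j<m$. If $m$ is large then $2\mu m\le m_j^4$, so $W_\pi(4^{m_j})\le m_j^62^{m_j}$ by Lemma \ref{crude}. With \eqref{grid} and \eqref{relaxed}, this shows that almost surely, for all large $m$ and all such $j$,
\begin{equation}\label{piece}
\text{the restriction of $\pi$ to $[4^{m_j},4^{m_{j+1}\wedge m}]$ is $m_j^72^{m_j}$-admissible.}
\end{equation}

(i) Fix a small $\varepsilon>0$ and put $\kappa_j:=\lceil7\log_2m_j\rceil$. By Markov's inequality, $\P(R_{\kappa_j}\le C\kappa_j)\ge1/2$. Using \eqref{capital} and then \eqref{subadd}, we get for every site $w$
\begin{align}
\P\big(N^{2^{\kappa_j}}_{m_j,m_{j+1}}(w)\le(\mu-2\varepsilon)n_j\big)&\le\P\big(N_{n_j-\kappa_j}\le(\mu-2\varepsilon)n_j\big)\nonumber\\
&\le2\,\P\big(N_{n_j}\le(\mu-2\varepsilon)n_j+C\kappa_j\big)\label{block}
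\end{align}
when $j$ is large. Since $\kappa_j=o(n_j)$, the right side is summable in $j$ by \eqref{KH}.

Let $\mathcal Q_j$ be the set of sites $\sum_{z\in D}c_zz$ in which each $c_z$ lies in $[0,2\mu m_j/\varepsilon]$ and is a multiple of $\lceil\varepsilon n_j/\sum_{z\in D}\ell(z)\rceil$. By \eqref{grid}, the cardinality of $\mathcal Q_j$ is bounded in $j$. So, almost surely, for large $j$ the event on the left of \eqref{block} fails for every $w\in\mathcal Q_j$.

Now let $\varepsilon m\le m_j<m_{j+1}\le m$. The site $x=\pi(4^{m_j})$ has $\ell(x)\le2\mu m_j/\varepsilon$. Write $x$ as a sum of elements of $D$ and round the multiplicities down. This gives $w\in\mathcal Q_j$ with $x-w\in\Lambda$ and $\ell(x-w)\le\varepsilon n_j$. A path from $w$ may jump to $x$ at time $4^{m_j}$ and then follow $\pi$. By \eqref{piece}, the cost of $\pi$ on this piece is therefore at least $(\mu-3\varepsilon)n_j$. Summing over $j$, we find that for large $m$,
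\[
N_m^*\ge(\mu-3\varepsilon)\Big(\frac{h}{h+1}-2\varepsilon\Big)m.
\]
Let $\varepsilon\to0$ and $h\to\infty$.

(ii) Put $\kappa:=\lceil7\log_2m\rceil$, and let $j_0$ be the first $j$ with $m_j\ge m^{1/3}$. Set $y_{j_0}:=0$ and, as long as $m_j<m$,
\[
y_{j+1}:=y_j+N^{2^\kappa}_{m_j,\,m_{j+1}\wedge m}(y_j).
\]
Let $Y_m$ be the last value. If $\pi(4^{m_j})\ge y_j$, a path from $y_j$ may jump to $\pi(4^{m_j})$ at once and then follow $\pi$, so \eqref{piece} gives $\pi(4^{m_{j+1}\wedge m})\ge y_{j+1}$. By induction, $N_m^*\ge Y_m$.

The $O(\log m)$ increments $y_{j+1}-y_j$ are independent. By \eqref{capital} they lie stochastically between $N_{(l_j-\kappa)^+}$ and $N_{l_j}$, where $l_j=(m_{j+1}\wedge m)-m_j$. Both $\sum_jl_j$ and $\sum_j(l_j-\kappa)^+$ equal $m-O(m^{1/3})$. Theorem \ref{BCLT} applies to the two bounding sums, and the limit law of $Y_m$ follows.
\end{proof}

\section{Branching along a path in random environment}\label{sec3}

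In this section Assumption \ref{A1} holds. We fix $\alpha$ and $\beta$ with $1/p<\alpha<\beta<1/2$, and use Section \ref{sec24} with this $\beta$.

A \emph{lineage} is a sequence $y=(y_0,y_1,\dots)$ with $y_0=0$ and $y_{k+1}-y_k\in\Lambda$. Put
\[
H_y(n):=\sum_{k<n}\log\oF_{k,y_k}(y_{k+1}-y_k).
\]
The quenched mean number of particles in generation $n$ whose ancestral line has positions $y_0,\dots,y_n$ is $\exp H_y(n)$.

\subsection{Coupling with Brownian motions}\label{sec31}

The associated random walk of the site $x$ is $S_x(n):=\sum_{k<n}\log\oF_{k,x}(0)$. We use the following strong approximation.

\begin{theorem}[Sakhanenko \cite{Sakh}; see also \cite{Shao}]
Let $p>2$, and let $\eta_1,\dots,\eta_n$ be independent centered variables in $L^p$. They can be coupled with independent centered Gaussian variables $\eta_i'$ of the same variances in such a way that
\[
\E\max_{k\le n}\Big|\sum_{i\le k}(\eta_i-\eta_i')\Big|^p\le C_p\sum_{i\le n}\E|\eta_i|^p,
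\]
where $C_p$ depends only on $p$.
\end{theorem}

Apply it independently on dyadic blocks of time, and interpolate with Brownian bridges. This gives standard Brownian motions $W_x$ with
\[
\E\max_{u\le n}|S_x(\fl u)-\sigma W_x(u)|^p\le Cn,\qquad n\ge1.
\]
We realize $W_x$ as a function of $(F_{k,x})_{k\ge0}$ and of an extra uniform variable attached to $x$, the uniform variables being independent of each other and of everything else. Then the $W_x$ are independent, and given $\xi$ they are independent of the branching.

Let $\Gamma_x$ be the smallest number such that, for all $u\ge1$, $0\le k\le u$ and $z\in D\cup\{0\}$, each of
\[
|S_x(\fl u)-\sigma W_x(u)|,\qquad|\log\oF_{k,x}(z)|,\qquad\log^+q_{k,x}
\]
is at most $\Gamma_xu^\alpha$. Splitting into dyadic ranges of $u$ gives $\E\Gamma_x^p\le C\sum_j2^{j(1-\alpha p)}<\infty$. By \eqref{volume} and the Borel--Cantelli lemma,
\begin{equation}\label{Gamma}
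\sup_{x\in\Lambda}\frac{\Gamma_x}{(1+\ell(x))^d}<\infty\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{compare}
There is an a.s.\ finite $A$ with the following properties.

(i) For every lineage $(y_0,\dots,y_n)$ there is a path $\pi$ on $[1,n]$ from $0$ such that, for $1\le u\le n$,
\[
\pi(u)=y_{\fl u},\qquad H_y(\fl u)\le\sigma W_\pi(u)+A\big(1+\ell(\pi(u))\big)^{d+2}u^\alpha.
\]

(ii) For every path $\pi$ on $[1,t]$ from $0$, where $t\le\infty$, there is a lineage $y$ with steps in $D\cup\{0\}$ such that, for all integers $1\le n\le t$,
\[
\ell(y_n)\le\ell(\pi(n)),\qquad|H_y(n)-\sigma W_\pi(n)|\le A\big(1+\ell(\pi(n))\big)^{d+2}n^\alpha.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{compare}]
Write $\Gamma(r):=\max\{\Gamma_x:x\in\Lambda,\ \ell(x)\le r\}$.

(i) Let $\pi$ go from $y_{k-1}$ to $y_k$ by jumps made at time $k$. Put $r=\ell(\pi(u))$. Before time $u$, the path spends positive time at no more than $r+1$ sites. So $\sigma W_\pi(u)$ is within $2(r+1)\Gamma(r)u^\alpha$ of
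\[
\sum_{1\le k<\fl u}\log\oF_{k,y_k}(0).
\]
To pass from this sum to $H_y(\fl u)$, we add the term $k=0$ and change at most $r$ other terms. Since $\oF(z)\le\sqrt q$ for all $z\in\Lambda$, each of these operations increases the sum by at most $2\Gamma(r)u^\alpha$. Now use \eqref{Gamma}.

(ii) Let $x_i$ and $t_i$ be the sites and the jump times of $\pi$. Let $y$ move from $x_{i-1}$ to $x_i$ between the times $k_i:=\fl{t_i}+i$ and $k_i+1$, and stay still otherwise. The $k_i$ are strictly increasing. Set $k_0:=-1$, and $k_i:=\infty$ if there is no $i$-th jump. Suppose that $\pi(n)=x_j$ and put $r=\ell(x_j)\ge j$. Then $k_{j+1}>n$, so $\ell(y_n)\le r$ and
\[
H_y(n)=\sum_{i=0}^j\Big(S_{x_i}(k_{i+1}\wedge n)-S_{x_i}\big((k_i+1)\wedge n\big)\Big)+\sum_{i\ge1:\,k_i<n}\log\oF_{k_i,x_{i-1}}(x_i-x_{i-1}).
\]
The second sum has at most $r$ terms. Each time argument in the first sum differs by at most $r+1$ from the integer part of the corresponding argument in $W_\pi(n)$. Hence $|H_y(n)-\sigma W_\pi(n)|\le C(1+r)^2\Gamma(r)n^\alpha$, and we use \eqref{Gamma} again.
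\end{proof}

\subsection{Lower bound}\label{sec32}

\begin{proposition}\label{first}
Almost surely, $M_{4^m}\ge N_m^*\wedge2\mu m$ for all large $m$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{first}]
A lineage $(y_0,\dots,y_n)$ with $\ell(y_n)\le r$ is determined by at most $r$ pairs consisting of a time and an element of $D$. So there are at most $(1+n|D|)^r$ of them. The mean number of particles in generation $n$ whose lineage satisfies
\[
\ell(y_n)\le(\log n)^4\qquad\text{and}\qquad H_y(n)\le-n^\alpha
\]
is therefore at most $\exp(C(\log n)^5-n^\alpha)$. This is summable, so almost surely there are no such particles for large $n$.

Let $m$ be large and suppose that $M_{4^m}\le2\mu m$. Let $y$ be the lineage of a particle which attains $M_{4^m}$, and let $\pi$ be the path given by Lemma \ref{compare}(i). For $4^{m^{1/3}}\le u\le4^m$ we have $\ell(y_{\fl u})\le2\mu m\le(\log\fl u)^4$. Hence $H_y(\fl u)>-u^\alpha$, and
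\[
\sigma W_\pi(u)\ge-u^\alpha-A\big(1+(\log u)^4\big)^{d+2}u^\alpha\ge-\sigma u^\beta.
\]
Thus $\pi$ satisfies \eqref{relaxed}, and its cost is $M_{4^m}$.
\end{proof}

\subsection{Upper bound}\label{sec33}

Let $\P_K$ be the annealed law of the process started from $K$ particles at the origin.

\begin{proposition}\label{second}
For each $h$ as in Section \ref{sec24} there are numbers $\varepsilon_K\to0$ such that, for every $m\le\infty$,
\[
\P_K\big(M_n\le\ell(\pi^m(n))\text{ for all integers }1\le n\le4^m\big)\ge1-\varepsilon_K.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{second}]
Condition on $\xi$ and on the Brownian motions. Let $y$ be the lineage associated with $\pi^m$ by Lemma \ref{compare}(ii), and write $f_k:=\oF_{k,y_k}(y_{k+1}-y_k)$. By that lemma, Proposition \ref{raise}(i)--(ii) and \eqref{Gamma}, there is an a.s.\ finite $B'$, not depending on $m$, such that for $0\le k<4^m$,
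\[
H_y(k)\ge\frac\sigma4k^b-B',\qquad\log\frac{q_{k,y_k}}{f_k^2}\le B'(1+k)^\beta.
\]
Let $\mathcal Z_k$ be the number of descendants of one initial particle whose ancestral line has positions $y_0,\dots,y_k$. This is a branching process in varying environment, and we bound its survival probability by the second moment method, as in the estimate of Agresti \cite{Agresti}. We have $E_\xi\mathcal Z_k=\exp H_y(k)$ and
\[
E_\xi\mathcal Z_{k+1}^2\le f_k^2E_\xi\mathcal Z_k^2+q_{k,y_k}E_\xi\mathcal Z_k.
\]
Hence, for finite $n\le4^m$,
\[
\frac{E_\xi\mathcal Z_n^2}{(E_\xi\mathcal Z_n)^2}\le1+\sum_{k<n}\frac{q_{k,y_k}}{f_k^2}e^{-H_y(k)}\le1+\sum_{k\ge0}\exp\Big(B'(1+k)^\beta+B'-\frac\sigma4k^b\Big)=:\frac1\chi.
\]
The series converges because $b>\beta$, so $\chi>0$ a.s. By the Cauchy--Schwarz inequality, $P_\xi(\mathcal Z_n>0)\ge\chi$. These events decrease in $n$, so their intersection over $n\le4^m$ also has probability at least $\chi$. The $K$ initial particles evolve independently given the environment, and we may take $\varepsilon_K:=\E(1-\chi)^K$.
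\end{proof}

Let $\tau_K$ be the first generation in which some site carries at least $K$ particles.

\begin{lemma}\label{takeoff}
For every $K$, we have $\P(\tau_K<\infty)>0$, and $\tau_K<\infty$ a.s.\ on $\Sv$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{takeoff}]
The environment is i.i.d., so under $\P$ the process $(Z_n)$ is a Markov chain whose transitions are invariant under translations. Assumption \ref{A1}(1) gives $\P(\oF(0)>1)>0$. Hence $\E\big[F(\nu(\{0\})\ge2)^j\big]>0$ for every $j$; that is, $j$ particles at one site can all double there in one step. Thus, from every non-empty configuration, some site carries at least $K$ particles within $K$ steps with probability at least $\delta_K>0$. By the Markov property, $\P(Z_{jK}\not\equiv0,\ \tau_K>jK)\le(1-\delta_K)^j$.
\end{proof}

\section{Proof of Theorems}\label{sec4}

We set $\gamma:=\mu/\log4$ and, in the case \eqref{line}, $v_*:=v/\log4$. These constants were defined in Section \ref{sec2} without reference to $F$. By Theorem \ref{BLLN}, $0<\gamma\le1/2$, which is the claimed bound since $\min_D\ell=1$.

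\subsection{Proof of Theorem \ref{LLN}}\label{sec41}

Since $M_n$ is non-decreasing, Propositions \ref{first} and \ref{lower}(i) give
\[
\liminf_{n\to\infty}\frac{M_n}{\log n}\ge\gamma\quad\text{a.s.}
\]

For the upper bound, consider the event
\[
\mathcal E_h:=\Big\{\limsup_{n\to\infty}\frac{M_n}{\log n}\le\Big(1+\frac1h\Big)\gamma\Big\}\subset\Sv.
\]
Proposition \ref{second} with $m=\infty$ and Proposition \ref{raise}(iii) show that $\P_K(\mathcal E_h)\ge1-\varepsilon_K$. On $\{\tau_K<\infty\}$, select $K$ particles of generation $\tau_K$ at a common site $x_K$. By the strong Markov property their descendants, seen from $(\tau_K,x_K)$, have law $\P_K$ and are independent of $(\tau_K,x_K)$. If $M_n'$ is their minimal position, then
\begin{equation}\label{shift}
M_n\le M_{\tau_K+n}\le\ell(x_K)+M_n'.
\end{equation}
Therefore $\P(\mathcal E_h)\ge(1-\varepsilon_K)\P(\tau_K<\infty)$. By Lemma \ref{takeoff}, this shows first that $\P(\Sv)>0$, and next that $\P(\mathcal E_h)\ge(1-\varepsilon_K)\P(\Sv)$. Letting $K\to\infty$ gives $\P(\Sv\setminus\mathcal E_h)=0$. As $h$ can be arbitrarily large, Theorem \ref{LLN} is proved. \qed

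\begin{proof}[Proof of Corollary \ref{cor}]
Let $e_1,\dots,e_d$ be the standard basis, and record a particle of generation $n$ at $x$ as being at $ne_1-x$. The environment remains i.i.d. The steps become $e_1-e$ with $e\in\{\pm e_1,\dots,\pm e_d\}$, and each of them is taken by a mean number $\mathfrak m/(2d)$ of children. Apply Theorem \ref{LLN}, with $D$ the set of non-zero steps and $\ell$ the first coordinate. When $d=1$, dividing the positions by $2$ gives the case \eqref{line}.
\end{proof}

\subsection{Proof of Theorem \ref{CLT}}\label{sec42}

Fix $s\in\R$, and let $\Phi$ be the standard normal distribution function. Put
\[
m:=\fl{\log_4n},\qquad a_n:=\gamma_*\log n+s\sqrt{v_*\log n}=\mu m+s\sqrt{vm}+O(1).
\]

By Proposition \ref{second}, $\P_K(M_n\le T_{m+1})\ge1-\varepsilon_K$. Combine this with \eqref{shift} and Proposition \ref{raise}(iv). Since $x_K$ does not depend on $n$, Fatou's lemma gives
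\[
\liminf_{n\to\infty}\P(M_n\le a_n)\ge\P(\tau_K<\infty)\big(\Phi(s)-\varepsilon_K\big)\ge\P(\Sv)\Phi(s)-\varepsilon_K.
\]
The event $\{M_n\le a_n\}$ implies $Z_n\not\equiv0$, and $\P(\{Z_n\not\equiv0\}\setminus\Sv)\to0$. Letting $K\to\infty$, we obtain
\begin{equation}\label{cltlow}
\liminf_{n\to\infty}\P(M_n\le a_n\,|\,\Sv)\ge\Phi(s).
\end{equation}

For the reverse inequality we use the variables $Y_m$ of Proposition \ref{lower}(ii). As $\P(Y_m>2\mu m)\to0$, Proposition \ref{first} gives
\begin{equation}\label{order}
\P(M_n<Y_m)\to0.
\end{equation}
Let $g$ be the conditional probability of $\Sv$ given all the Brownian motions, so that $\P(Y_m\le a_n,\,\Sv)=\E[g;\,Y_m\le a_n]$. We have $\E[g|\F_i]\to g$ in $L^1$, and for each fixed $i$ the variable $Y_m$ is independent of $\F_i$ when $m$ is large. Hence
\begin{equation}\label{mixing}
\P(Y_m\le a_n\,|\,\Sv)\to\Phi(s).
\end{equation}
By \eqref{order} and \eqref{mixing}, $\limsup_n\P(M_n\le a_n|\Sv)\le\Phi(s)$. Together with \eqref{cltlow}, this proves \eqref{clt}.

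It remains to construct $b_n$. Put
\[
\widehat M_n:=\frac{M_n-\gamma_*\log n}{\sqrt{\log n}},\qquad\widehat Y_n:=\frac{Y_m-\gamma_*\log n}{\sqrt{\log n}}.
\]
Under $\P(\,\cdot\,|\Sv)$ these two sequences have the same limit law. So the mean of the bounded variable $\arctan\widehat M_n-\arctan\widehat Y_n$ tends to $0$. By \eqref{order}, so does the mean of its negative part. It therefore tends to $0$ in $L^1$, and by tightness $\widehat M_n-\widehat Y_n\to0$ in probability.

Let $b_n(\xi)$ be a median of $Y_m$ given $\xi$. Given $\xi$, the variable $Y_m$ is independent of the branching, and each of the events $\{Y_m\le b_n(\xi)\}$ and $\{Y_m\ge b_n(\xi)\}$ has probability at least $1/2$. Thus for every $\varepsilon>0$,
\[
\P\big(|M_n-b_n(\xi)|>\varepsilon\sqrt{\log n},\ \Sv\big)\le2\,\P\big(|M_n-Y_m|>\varepsilon\sqrt{\log n},\ \Sv\big)\longrightarrow0.
\]
This completes the proof of Theorem \ref{CLT}. \qed

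\begin{thebibliography}{99}

\bibitem{AGKV} V.~I. Afanasyev, J.~Geiger, G.~Kersting and V.~A. Vatutin. Criticality for branching processes in random environment. \emph{Ann. Probab.} 33 (2005), 645--673.

\bibitem{Agresti} A.~Agresti. On the extinction times of varying and random environment branching processes. \emph{J. Appl. Probab.} 12 (1975), 39--46.

\bibitem{Aidekon} E.~A\"{\i}d\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41 (2013), 1362--1426.

\bibitem{Bar} Yu.~Baryshnikov. GUEs and queues. \emph{Probab. Theory Related Fields} 119 (2001), 256--274.

\bibitem{Biggins} J.~D. Biggins. The first- and last-birth problems for a multitype age-dependent branching process. \emph{Adv. Appl. Probab.} 8 (1976), 446--459.

\bibitem{BGK} M.~Birkner, J.~Geiger and G.~Kersting. Branching processes in random environment -- a view on critical and subcritical cases. In \emph{Interacting Stochastic Systems}, 269--291. Springer, 2005.

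\bibitem{Bramson} M.~D. Bramson. Minimal displacement of branching random walk. \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978), 89--108.

\bibitem{CY} F.~Comets and N.~Yoshida. Branching random walks in space-time random environment: survival probability, global and local growth rates. \emph{J. Theoret. Probab.} 24 (2011), 657--687.

\bibitem{DH} F.~M. Dekking and B.~Host. Limit distributions for minimal displacement of branching random walks. \emph{Probab. Theory Related Fields} 90 (1991), 403--426.

\bibitem{GM} O.~Garet and R.~Marchand. The critical branching random walk in a random environment dies out. \emph{Electron. Commun. Probab.} 18 (2013), no.~9.

\bibitem{GTW} J.~Gravner, C.~A. Tracy and H.~Widom. Limit theorems for height fluctuations in a class of discrete space and time growth models. \emph{J. Stat. Phys.} 102 (2001), 1085--1132.

\bibitem{Hammersley} J.~M. Hammersley. Postulates for subadditive processes. \emph{Ann. Probab.} 2 (1974), 652--680.

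\bibitem{HHZ} W.~Hong, W.~Hou and X.~Zhang. Limit theorems for the minimal position of a branching random walk in random environment. arXiv:1809.04245.

\bibitem{HL} C.~Huang and Q.~Liu. Branching random walk with a random environment in time. arXiv:1407.7623.

\bibitem{Kingman} J.~F.~C. Kingman. The first birth problem for an age-dependent branching process. \emph{Ann. Probab.} 3 (1975), 790--801.

\bibitem{Kozlov} M.~V. Kozlov. On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \emph{Theory Probab. Appl.} 21 (1976), 791--804.

\bibitem{MM} B.~Mallein and P.~Mi\l o\'s. Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment. \emph{Stochastic Process. Appl.} 129 (2019), 3239--3260.

\bibitem{Nakashima} M.~Nakashima. Minimal position of branching random walks in random environment. \emph{J. Theoret. Probab.} 26 (2013), 1181--1217.

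\bibitem{Sakh} A.~I. Sakhanenko. Estimates in an invariance principle (in Russian). \emph{Trudy Inst. Mat. (Novosibirsk)} 5 (1985), 27--44.

\bibitem{Shao} Q.-M. Shao. Strong approximation theorems for independent random variables and their applications. \emph{J. Multivariate Anal.} 52 (1995), 107--130.

\bibitem{VV} B.~Vet\H o and B.~Vir\'ag. The geometry of coalescing random walks, the Brownian web distance and KPZ universality. arXiv preprint, 2023.

\bibitem{Yoshida} N.~Yoshida. Central limit theorem for branching random walks in random environment. \emph{Ann. Appl. Probab.} 18 (2008), 1619--1635.

\end{thebibliography}

\end{document}
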